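# Optimal Presentations of Input-Output Processes: Hidden states, rich inputs, and the minimality of the ε-transducer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary causal channel's ε-transducer is known to be minimal among models whose states are read off the observed past. We extend this to models with hidden states and determine where the extension ends. If no input past rules out a next input symbol, the ε-transducer is the unique minimum among all countable-state unifilar presentations, and this minimality is stable under small departures from unifilarity. For finite unifilar presentations, minimality holds for every channel exactly when the input contains every word. For $n$ states, the words of length $n(n-1)/2$ suffice to identify the history and generator ε-transducers, and this length is sharp. Without a condition on the input, the equivalence conjectured by Barnett and Crutchfield is false: a generator with $n$ states can have $2^n-1$ equally likely causal states.

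## I. Introduction

A device that transforms one signal into another usually has to remember something. A receptor adapts to the light it has seen, a ratchet carries its position from one bit to the next, and an agent acts on stored observations. We can watch such a device and ask how much of its past is needed to predict it. Or we can build it and ask how much state is needed to run it. When do the answers agree? How far apart can they be?

Barnett and Crutchfield [1] answered the question about prediction. They grouped a channel's input-output pasts into causal states and proved that the resulting ε-transducer is the unique minimum among prescient partitions of pasts. They also described it as the minimal unifilar presentation, a description that remains in use [2, 3]. That statement is stronger than the theorem, because the state of a stationary unifilar machine need not be a function of the observed past. The missing link is the equivalence of history and generator ε-transducers, which they conjectured. Later extensions of minimality assume that the competing model is predictive [4, 5].

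We remove that assumption and settle the conjecture.

1. Under an *exploring* input, the causal states are uniquely minimal in a class that contains both the prescient partitions and all countable-state unifilar presentations (Theorem 1).
2. Minimality is stable. If the input probabilities are bounded below and there are finitely many causal states, *any* presentation has state entropy at least $(1-K\eta)C_X$. Here $C_X$ is the statistical complexity and $\eta$ measures nonunifilarity (Theorem 2).
3. For finite unifilar presentations we find the exact condition on the input for minimality, and the sharp word length that makes history and generator agree (Theorems 3 and 4).
4. For indecomposable presentations we describe the causal states under every ergodic input (Theorem 5). The statistical complexity can be exponentially larger than the generator's state entropy, and we find its exact maximum (Proposition 5).

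We assume information theory at the level of Refs. [6, 7] and postpone comparison with earlier work to Sec. VIII. After fixing notation and giving two examples, we derive a balance law for hidden states. The optimality and equivalence theorems follow from it. We then return to examples to show that the bounds are attained.

## II. Channels and Their Presentations

### A. Causal states

The input and output alphabets $\mathcal X$ and $\mathcal Y$ are finite, and logarithms are base 2. We write $X_{i:j}=X_i\cdots X_{j-1}$ and $Z_t=(X_t,Y_t)$.

A *channel* measurably assigns a law on $\mathcal Y^{\mathbb Z}$ to each $x\in\mathcal X^{\mathbb Z}$. All channels are *stationary*, so the assignment commutes with the shift. All are *causal*, so the law of $Y_{<t}$ depends only on $x_{<t}$. An *input* is a stationary process $X$.

A *morph* $\phi$ assigns to each input word $w$ a distribution $\phi(\cdot|w)$ on output words of the same length. The *causal state* $\epsilon_0$ is the morph of the joint past. That is, $\epsilon_0(v|w)$ is the probability that the channel next emits $v$, given $Y_{<0}$, when $X_{<0}$ is continued by $w$. By causality the law of $Y_{<0}$ does not depend on $w$. Thus $\epsilon_0$ is almost surely defined for all $w$ at once, including words that $X$ never produces. This is the causal state of Ref. [1], with each class of pasts named by its morph.

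On input $a$, a causal state $e$ emits $y$ with probability $e(y|a)$. By Bayes' rule it then moves to

$$e^{a,y}(v|w)=\frac{e(yv|aw)}{e(y|a)}. \tag{1}$$

The causal states with these transitions form the *history ε-transducer*. Its *statistical complexity* is $C_X=H[\epsilon_0]$, which is infinite if $\epsilon_0$ is not discrete. The *channel complexity* is $\overline{C_\mu}=\sup_X C_X$.

### B. Presentations

A *transducer* consists of a countable state set $\mathcal S$ and nonnegative matrices $T^{(y|a)}$ for which each $T^{(a)}=\sum_yT^{(y|a)}$ is stochastic. Words index the corresponding matrix products. State $s$ has morph $\phi_s(v|w)=(T^{(v|w)}\mathbf 1)_s$. The transducer is *unifilar* if each row of each $T^{(y|a)}$ has at most one nonzero entry. We then write $\delta(s,a,y)$ for the successor.

**Definition 1.** A transducer *presents* a channel if there is a measurable map $\tau$ from input pasts to distributions on $\mathcal S$ such that

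$$\tau(x_{<1})=\tau(x_{<0})T^{(x_0)},\qquad \Pr(Y_{0:L}=v\,|\,x)=\tau(x_{<0})\,T^{(v|x_{0:L})}\mathbf 1 .$$

For each $x$ this defines a Markov chain of states and outputs with $S_t\sim\tau(x_{<t})$. Driving it with an input gives a stationary process $(Z,S)$, the *run*. A state is *occupied* if it has positive probability in the run.

The observer's *belief* is $\mu_t(s)=\Pr(S_t=s|Z_{<t})$. The law of $(S_0,Y_{<0})$ does not depend on future inputs, so

$$\epsilon_0=\sum_s\mu_0(s)\,\phi_s\quad\text{almost surely.} \tag{2}$$

In a unifilar transducer, the morph of $\delta(s,a,y)$ is $\phi_s^{a,y}$. Merging states with equal morphs therefore gives another unifilar presentation, whose state at time $t$ is $\phi_{S_t}$.

**Definition 2.** A *generator ε-transducer* is a unifilar, strongly connected transducer whose states have distinct morphs.

Reference [1] also asks for aperiodicity. Our positive results do not need it, and our counterexamples to the conjecture have it.

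A finite transducer is *indecomposable* [8] if $\gamma_L\to0$, where $\gamma_L$ is the largest total variation distance between two rows of $T^{(w)}$ over all $w\in\mathcal X^L$. Each row of $T^{(x_{-L-1:0})}$ is a convex combination of rows of $T^{(x_{-L:0})}$. So these rows converge uniformly to a common limit, which is the only possible $\tau(x_{<0})$ and is continuous in the input past. An indecomposable transducer thus presents exactly one channel.

### C. Rivals

The next definition treats partitions and presentations together.

**Definition 3.** A *rival* is a countable-valued process $R$, jointly stationary with $Z$, with a morph $\phi_r$ for each value $r$, such that:

- **(R1)** $X_{\ge0}$ is independent of $(R_{\le0},Y_{<0})$ given $X_{<0}$;
- **(R2)** $\Pr(Y_{0:L}=v\,|\,X,Y_{<0},R_{\le0})=\phi_{R_0}(v|X_{0:L})$ for all $L$ and $v$.

Its *branching entropy* is $\eta=H[R_1|R_0,Z_{\le0}]$.

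So a rival does not anticipate the input, and it shields future outputs from the past. A countable partition of pasts whose cells predict as well as the pasts themselves is a rival with $\eta=0$. The state process of any presentation is a rival with $\eta=H[S_1|S_0,Z_0]$, which vanishes if the presentation is unifilar.

### D. Inputs

Write $q_w=\Pr(X_{0:|w|}=w\,|\,X_{<0})$.

**Definition 4.** An input is *exploring* if $q_a>0$ almost surely for every symbol $a$. It is *$\ell$-rich* if its realization almost surely contains every word of length $\ell$. It is *rich* if it is $\ell$-rich for all $\ell$.

Iterated conditioning shows that an exploring input has $q_w>0$ almost surely for every word. An ergodic input is rich exactly when every word has positive probability. A rich input need not be exploring, since its past may determine its future.

## III. Example Channels

### A. Blind Swap Channel

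There are two states, $0$ and $1$. On input $0$ the machine emits a fair bit and switches state if that bit is $1$. On input $1$ it emits its state and moves to state $0$. This is an aperiodic generator ε-transducer with $\gamma_1=0$.

Drive it with the all-zeros input. For each $L$, the state $S_{-L}$ is uniform and independent of $Y_{-L:0}$. Hence $S_0$ is uniform and independent of the whole past. By Eq. (2), the causal state is almost surely $\frac12(\phi_0+\phi_1)$, which is the morph of neither generator state.

The conjectured equivalence therefore fails, and it fails on a set of pasts that has probability one under an ergodic input.

### B. Erasure Delay Channel

The input alphabet is $\{0,1,?\}$. The output $Y_t$ equals $X_{t-1}$ if that symbol is a bit, and is a fresh fair bit otherwise. There are three causal states, labeled by the previous input.

After a $?$, a rival may toss the next coin early and store the result as state $0$ or $1$. It then knows something that the past does not, and it can use less memory than the ε-transducer. It pays for this in branching entropy. The next section shows that such knowledge must always be paid for in this way.

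## IV. Hidden Information

For any rival, let $\mu_t(r)=\Pr(R_t=r|Z_{<t})$, and let

$$\omega=I[R_0;Y_0\,|\,Z_{<0},X_0]$$

be its *oracular information* [9] about the next output.

**Proposition 1 (Balance).** *If $\eta<\infty$, then*

$$\omega+H[R_0|R_1,Z_{\le0}]=\eta .$$

*This holds even if $H[R_0]=\infty$.*

*Proof.* By (R1), (R2), and Bayes' rule,

$$\Pr(R_0=r|Z_{\le0})=\mu_0(r)\,\frac{\phi_r(Y_0|X_0)}{\epsilon_0(Y_0|X_0)}. \tag{3}$$

Let $\alpha=\Pr(R_1|R_0,Z_{\le0})$ and $\beta=\Pr(R_0|R_1,Z_{\le0})$, evaluated at the realized values. Let $f_t=-\log\mu_t(R_t)$, which is stationary and almost surely finite. Factoring $\Pr(R_0,R_1|Z_{\le0})$ in both orders gives

$$g:=f_0-f_1=\log\frac{\phi_{R_0}(Y_0|X_0)}{\epsilon_0(Y_0|X_0)}+\log\alpha-\log\beta .$$

The first term is integrable because $\mathcal Y$ is finite, and its mean is $\omega$. The second has mean $-\eta$. The third is nonnegative with mean $H[R_0|R_1,Z_{\le0}]$. In particular, the negative part $g^-$ is integrable.

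It remains to show that $\mathbb Eg=0$. By stationarity, $g_N=\min(f_0,N)-\min(f_1,N)$ has mean zero. Its positive and negative parts increase to those of $g$ as $N\to\infty$. Monotone convergence gives $\mathbb Eg^+=\mathbb Eg^-<\infty$. ∎

In words, each bit of hidden randomness that enters the state is eventually either revealed in the output or erased.

Let $D_w=D\big(\phi_{R_0}(\cdot|w)\,\|\,\epsilon_0(\cdot|w)\big)$ denote the relative entropy between the rival's prediction and the causal state's.

**Proposition 2 (Limited Foresight).** *For every rival and every $L$,*

$$\sum_{w\in\mathcal X^L}\mathbb E[q_wD_w]\le L\omega\le L\eta .$$

*Proof.* By (R1) and (R2), the left side equals $I[R_0;Y_{0:L}|Z_{<0},X_{0:L}]$. By the chain rule, this is at most

$$I[R_0;Z_{0:L}|Z_{<0}]\le\sum_{t=0}^{L-1}I[R_{\le t};Z_t|Z_{<t}].$$

In each summand, $X_t$ contributes nothing by (R1), and $Y_t$ contributes $\omega$ by (R2). Proposition 1 gives $\omega\le\eta$. ∎

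For unifilar presentations, the balance law constrains individual beliefs.

**Definition 5.** In a unifilar transducer, an input word $w$ *hides* a pair of distinct states if both of the following hold:

- the two states give the same distribution of output words on $w$;
- they end in different states after every output word of positive probability.

A word hides a set if it hides all pairs in that set. A word that hides no pair is a *probe*.

**Proposition 3 (Hidden Blocks).** *Drive a unifilar presentation with any input, and let $B_t$ be the support of $\mu_t$. Almost surely, for all $t$:*

1. *all states in $B_t$ have the same output distribution on $X_t$;*
2. *$\delta(\cdot,Z_t)$ is a bijection from $B_t$ to $B_{t+1}$ that carries $\mu_t$ to $\mu_{t+1}$;*
3. *$X_{t:t+L}$ hides $B_t$ for every $L$.*

*Proof.* Since $\eta=0$, both terms on the left of Proposition 1 vanish. Given $(Z_{<0},X_0)$, the state has law $\mu_0$. So $\omega=0$ forces $\phi_s(\cdot|X_0)=\epsilon_0(\cdot|X_0)$ for all $s\in B_0$, which is item 1.

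By Eq. (3), $S_0$ still has law $\mu_0$ given $Z_{\le0}$. The vanishing of $H[S_0|S_1,Z_{\le0}]$ then makes $\delta(\cdot,Z_0)$ injective on $B_0$. This gives item 2.

For item 3, fix states $s\ne s'$ and a word $w$ that does not hide them. Follow the two states along $w$ to a first point of failure. This gives an index $j<|w|$ and an output word $v$ of length $j$ that is possible from both. The two states reached are distinct, and either

- they have different output distributions on $w_j$, or
- they are merged by $(w_j,y)$ for some possible output $y$.

Suppose the event $\{s,s'\in B_0,\ X_{0:|w|}=w\}$ has positive probability. By (R1), $S_0$ has law $\mu_0$ given $Z_{<0}$ and the whole input. So with positive probability we also have $S_0=s$, $Y_{0:j}=v$, and, in the second case, $Y_j=y$. By item 2, both states reached lie in $B_j$. The first case then contradicts item 1, and the second contradicts item 2. There are only countably many triples $(s,s',w)$, so item 3 follows. ∎

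## V. Optimality

### A. Exploring inputs

**Theorem 1 (Minimality and Uniqueness).** *Let $X$ be exploring, and let $R$ be any rival with $\eta=0$. Then*

$$\epsilon_0=\phi_{R_0}\quad\text{almost surely.}$$

*Hence the causal-state distribution majorizes that of $R_0$, and $C_X\le H[R_0]$. If $H[R_0]=C_X<\infty$, then $R$ is a relabeling of the causal-state process.*

*Proof.* Every $q_w$ is almost surely positive, so Proposition 2 gives $D_w=0$ almost surely for every $w$. Thus $\epsilon_0=\phi_{R_0}$.

A function of a random variable has a distribution that majorizes the original one. Finally, $H[R_0]=C_X+H[R_0|\epsilon_0]$. If $H[R_0]=C_X<\infty$, then $R_0$ is also a function of $\epsilon_0$. ∎

When $R_0$ is a function of the past, this is the comparison made in Ref. [1]. The theorem also covers every unifilar presentation, finite or countable, with no ergodicity or entropy assumption on it. The next result covers all other presentations.

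**Theorem 2 (Stability).** *Let $X$ be exploring.*

*(a) Every sequence of rivals with $\eta\to0$ satisfies $\liminf H[R_0]\ge C_X$, whether or not $C_X$ is finite.*

*(b) Suppose that $q_a\ge q>0$ almost surely for all $a$, and that $\epsilon_0$ takes finitely many values, each with probability at least $\pi_{\min}>0$. Choose $L$ and $\Delta>0$ so that any two of these values differ by at least $\Delta$ in total variation on some input word of length $L$. Then every rival satisfies*

$$H[R_0]\ge(1-K\eta)\,C_X,\qquad K=\frac{2L\ln2}{q^L\Delta^2\pi_{\min}} .$$

*Proof.* (a) The law of $q_w$ does not depend on the rival, and $q_w>0$ almost surely. So Proposition 2 gives $D_w\to0$ in probability for each $w$. By Pinsker's inequality, the law of $\phi_{R_0}$ converges weakly to that of $\epsilon_0$ on the compact metrizable space of morphs with the product topology.

Let $\mathcal P$ be a finite partition of this space whose cell boundaries are null for the limit law. Then

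$$H[R_0]\ge H[\mathcal P(\phi_{R_0})]\to H[\mathcal P(\epsilon_0)] .$$

Such partitions can be taken arbitrarily fine, so the supremum of the right side is $C_X$.

(b) Let $\rho(\phi,\phi')$ be the largest total variation distance between two morphs over input words of length $L$. Let $\hat e(r)$ be a value of $\epsilon_0$ that is $\rho$-nearest to $\phi_r$.

If $\hat e(R_0)\ne\epsilon_0$, then $\rho(\phi_{R_0},\epsilon_0)\ge\Delta/2$. Pinsker's inequality then gives $D_w\ge\Delta^2/(2\ln2)$ for some $w\in\mathcal X^L$. Since $q_w\ge q^L$, Proposition 2 yields

$$\Pr\big(\hat e(R_0)\ne\epsilon_0\big)\le K\pi_{\min}\eta .$$

We may assume $K\eta<1$. The laws $\pi'$ of $\hat e(R_0)$ and $\pi$ of $\epsilon_0$ then satisfy $\pi'\ge(1-K\eta)\pi$ entrywise. So $\pi'=(1-K\eta)\pi+K\eta\,\nu$ for some distribution $\nu$. Concavity of entropy gives $H[R_0]\ge H[\pi']\ge(1-K\eta)C_X$. ∎

The constant depends on the channel and the input, but not on the rival or its size. Both theorems remain true with $\omega$ in place of $\eta$, by the same proofs.

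### B. Rich inputs

For finite presentations, much less is needed of the input.

**Lemma 1 (Probe).** *A unifilar transducer with $n$ states and distinct morphs has a probe of length at most $\binom n2$.*

*Proof.* Write $s\equiv_js'$ if the two morphs agree on input words of length $j$. By Eq. (1), $s\equiv_{j+1}s'$ exactly when, on every input symbol, the two states have equal output distributions and $\equiv_j$-equivalent successors. Once this sequence of relations stops refining, it stays constant, and it ends at equality. So, as in Moore's argument [10], $\equiv_j$ has at least $\min(j+1,n)$ classes.

Define the *rank* of an equivalence relation $Q$ on the states to be $n$ minus its number of classes. A *step* with input symbol $a$ transforms $Q$ as follows.

1. Split each class according to the output distribution on $a$.
2. For each resulting class $C$, choose one possible output $y_C$.
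3. Let $Q^+$ be the finest equivalence relation in which each set $\delta(C,a,y_C)$ lies in one class.

We have $\operatorname{rank}Q^+\le\sum_C(|C|-1)\le\operatorname{rank}Q$, and the second inequality is strict if a class was split. Also, if $aw$ hides a $Q$-related pair, then that pair lies in a single class $C$, and $w$ hides its $Q^+$-related image.

Suppose $Q$ has rank $r\ge1$. It has $n-r$ classes, which is fewer than $\equiv_{n-r}$ has. So some $Q$-related pair is not $\equiv_{n-r}$-equivalent. Take a shortest sequence of joint symbols leading this pair to states whose output distributions differ on some input symbol $a$. The sequence has at most $n-r-1$ symbols, and the output distributions agree along it.

Take steps along this sequence, using its outputs for the class that contains the pair. The pair stays related, so a final step with $a$ splits a class. The rank has dropped within $n-r$ steps.

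Start from the relation with one class and repeat. We reach equality after at most $\sum_{r=1}^{n-1}(n-r)=\binom n2$ steps. If the resulting input word hid a pair, equality would relate two distinct states. So the word is a probe. ∎

**Theorem 3 (Finite Presentations).**

*(a) If a unifilar presentation has $n$ states and $X$ is $\binom n2$-rich, then $\epsilon_0=\phi_{S_0}$ almost surely, with all the consequences listed in Theorem 1.*

*(b) An input $X$ satisfies $C_X\le H[S_0]$ for every channel and every finite unifilar presentation of that channel if and only if $X$ is rich.*

*Proof.* (a) Merge states with equal morphs. By Lemma 1, the merged machine has a probe that almost surely begins at some time $t$ in the input. By item 3 of Proposition 3, its block $B_t$ is then a singleton. By item 2, $|B_t|$ does not depend on $t$. So the belief about $\phi_{S_0}$ is a point mass, and Eq. (2) gives the claim.

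(b) Sufficiency follows from (a). Necessity is Proposition 6 below. ∎

## VI. History ε-Transducer versus Generator ε-Transducer

### A. Equivalence

**Theorem 4 (Equivalence).** *Let a generator ε-transducer present a channel. Suppose either that $X$ is exploring, or that the generator has $n$ states and $X$ is $\binom n2$-rich. Then every state is occupied and $\epsilon_0=\phi_{S_0}$ almost surely. Thus $s\mapsto\phi_s$ is an isomorphism onto the history ε-transducer, up to a null set of pasts.*

*Conversely, if $X$ is exploring, $Z$ is ergodic, and $\epsilon_0$ is discrete, then the causal states of positive probability form a generator ε-transducer.*

*Proof.* Theorems 1 and 3 give $\epsilon_0=\phi_{S_0}$. The map $s\mapsto\phi_s$ is injective, and it preserves transitions by Eq. (1). It remains to show that the set $A$ of occupied states is all of $\mathcal S$.

If $X$ is exploring and $s\in A$, then (R1) gives $\Pr(S_0=s,X_0=a)>0$ for every $a$. So $A$ is closed under all transitions, and strong connectivity gives $A=\mathcal S$.

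In the finite case, suppose $|A|<n$, and put a marker on each state of $A$. When $m$ states are marked, a shortest path from a marked state out of $A$ has length at most $|A|-m+1$. Read the input word of such a path. Move that marker along the path and the others along any allowed transitions. Combine markers that meet, and discard those that leave $A$. The number of marked states falls.

Repeating this gives a word of length at most $\sum_{m=1}^{|A|}(|A|-m+1)\le\binom n2$. On this word, every state of $A$ leaves $A$ with positive probability. The input emits the word with positive probability, which contradicts $\Pr(S_t\in A)=1$ for all $t$.

For the converse, the exploring property makes the causal states of positive probability closed under Eq. (1), as above. In the resulting unifilar machine, the morph of state $e$ is $e$ itself, because the ratios in Eq. (1) telescope. So the morphs are distinct. By ergodicity, each of these states is visited infinitely often, so the machine is strongly connected. ∎

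With a one-letter input alphabet, the input is automatically exploring. Theorem 4 then extends the equivalence of history and generator ε-machines [11] from finite to countable state sets, including those with infinite state entropy.

### B. What remains hidden

What happens if the input contains no probe? Let $\kappa(w)$ be the size of the largest set hidden by $w$, counting singletons. Define the *degree*

$$d=\min\{\kappa(w):\Pr(X_{0:|w|}=w)>0\}.$$

It depends on the input only through the set of words that the input can produce.

**Theorem 5 (Degree).** *Drive an indecomposable unifilar presentation with $n$ states by an ergodic input. Almost surely, $\mu_0$ is uniform on exactly $d$ states. Hence*

$$H[S_0|Z_{<0}]=\log d,\qquad \epsilon_0=\frac1d\sum_{s\in B_0}\phi_s,\qquad C_X\le\log\binom nd .$$

*If the morphs are distinct, then $\epsilon_0=\phi_{S_0}$ almost surely if and only if the input can produce a probe. For every stationary input, ergodic or not, $C_X\le\log(2^n-1)$.*

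*Proof.* First, the run is ergodic. Let $F$ and $G$ be bounded functions of finitely many of its coordinates, and let $G_t$ be $G$ shifted by $t$. Since $\gamma_L\to0$, the covariance of $F$ and $G_t$ given $X$ tends to zero uniformly. Ergodicity of $X$, applied to $\mathbb E[F|X]$ and $\mathbb E[G|X]$, then shows that $\mathbb E[FG_t]$ has Cesàro limit $\mathbb EF\,\mathbb EG$.

By item 2 of Proposition 3, $\mu_t(S_t)$ is shift invariant, so it equals a constant. Since $S_0$ has conditional law $\mu_0$, every state of $B_0$ has this same belief. Thus $\mu_0$ is uniform on a constant number $k$ of states. Item 3, applied to a word that attains the minimum, gives $k\le d$.

For the reverse inequality, fix $\theta<1/d$. The block $B_0$ is a finite-valued function of the past. So there are an integer $J$ and a $k$-element set $\hat B$, depending only on $Z_{-J:0}$, such that $\Pr(S_0\notin\hat B)<\theta$.

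Take $L>J$. For each possible value of $X_{-L:0}$, choose $d$ states that it hides, and start one copy of the machine in each of them at time $-L$. The copies have the same output distribution, so we can couple them to emit the same outputs. They then share the set $\hat B$ and end in $d$ distinct states.

Given the input, each copy's state at time $-J$ has law within $\gamma_{L-J}$ of $\tau(X_{<-J})$. So each copy ends outside $\hat B$ with probability at most $\theta+\gamma_{L-J}$. For large $L$ we have $d(\theta+\gamma_{L-J})<1$. With positive probability, all $d$ copies then end in $\hat B$, and so $k\ge d$.

The displayed formulas now follow from Eq. (2). If the morphs are distinct, $\epsilon_0=\phi_{S_0}$ holds exactly when $S_0$ is a function of the past, that is, when $d=1$.

Finally, $\mu_0$ can be taken to be one fixed function of the joint past, determined by the presentation and not by the input law. It is uniform on its support under each ergodic component of a stationary input, and hence under that input. So $\epsilon_0$ takes at most $2^n-1$ values. ∎

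### C. Channel complexity

An indecomposable unifilar presentation has exactly one closed strongly connected class, since two would force $\gamma_L=1$. This class carries $\tau$. Restricting to it and merging equal morphs gives an indecomposable generator ε-transducer, which we call the *core*.

**Corollary 1 (Core).** *Suppose a channel has an indecomposable unifilar presentation, with core $M^*$. Let $M$ be any unifilar presentation of the same channel. Then $M$ has at least as many states as $M^*$, with equality only if the two are isomorphic. Moreover,*

$$\sup_XH[S_0]\ \ge\ \sup_XH[S_0^*]\ =\sup_{X\ \mathrm{exploring}}C_X .$$

*Proof.* Under the uniform IID input, Theorems 1 and 4 show that $s\mapsto\phi_s$ takes the occupied states of $M$ onto the states of $M^*$ and preserves transitions. This proves the first claim.

Given any $X$, replace each symbol independently, with probability $\theta>0$, by a uniform one. The resulting input $X^\theta$ is exploring. Under it, $H[S_0]\ge C_{X^\theta}=H[S^*_0]$. The core's $\tau$ is continuous, so as $\theta\to0$ the law of $S_0^*$ converges to its law under $X$. Taking suprema proves the second claim. ∎

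Thus the core is the unifilar presentation that minimizes memory in the worst case over inputs. We now show that the history ε-transducer can be far from doing so.

## VII. Examples Revisited

### A. The stability rate

**Proposition 4 (Sharp Rate).** *For one fixed channel and IID input, there are rivals with arbitrarily small $\eta>0$ and $H[R_0]\le C_X-\eta$.*

*Proof.* Drive the Erasure Delay Channel with IID symbols $0,1,?$ of probabilities $\frac25,\frac25,\frac15$. Put $R_t=Y_t$ if the input past at time $t$ ends in $0^k?$, and $R_t=X_{t-1}$ otherwise. With the three causal morphs attached to its three values, $R$ satisfies (R1) and (R2).

The only branching is the early coin toss, so $\eta=\frac15(\frac25)^k$. The law of $R_0$ is $(\frac25+\frac\eta2,\frac25+\frac\eta2,\frac15-\eta)$. Its entropy is concave in $\eta$, with value $C_X$ and derivative $-1$ at zero. ∎

The linear dependence on $\eta$ in Theorem 2(b) therefore cannot be improved.

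### B. Subset Channel

The states are $1,\dots,n$. There is one input symbol *read*, on which the machine emits its state and moves to state $1$. The other input symbols are pairs $(A,A')$ of nonempty sets of states with $|A|=|A'|$.

On $(A,A')$ the machine emits a map $y:\{1,\dots,n\}\to A'$. The map is chosen uniformly among those that restrict to a bijection from $A$ to $A'$. The machine then moves from $s$ to $y(s)$.

From every state, the next state is uniform on $A'$, so $\gamma_1=0$. The pair of full sets connects every state to every state, and *read* distinguishes them. This is an aperiodic, indecomposable generator ε-transducer.

**Proposition 5 (Exponential Gap).** *For each $1\le d\le n$, some ergodic input gives the Subset Channel $C_X=\log\binom nd$. Its channel complexity is $\overline{C_\mu}=\log(2^n-1)$. Both bounds in Theorem 5 are therefore attained.*

*Proof.* Let the sets $A_t$ be IID and uniform among $d$-element sets, and put $X_t=(A_t,A_{t+1})$. This input is ergodic.

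Given the input, $S_{-L}$ is uniform on $A_{-L}$. It is independent of $Y_{-L:0}$, because the output law does not depend on the state. Those outputs carry $A_{-L}$ bijectively to $A_0$. Letting $L\to\infty$ shows that $\mu_0$ is uniform on $A_0$.

The causal state's response to *read* is then uniform on $A_0$, so different sets give different causal states. Hence $C_X=\log\binom nd$. Mixing these inputs with weights proportional to $\binom nd$ makes all $2^n-1$ causal states equally likely. ∎

The generator never uses more than $\log n$ bits, while the history ε-transducer uses nearly $n$. By Theorem 1, arbitrarily weak input noise brings $C_X$ back down to at most $\log n$.

### C. Locker Channel

One missing word is enough to produce such a gap.

**Proposition 6 (Necessity of Richness).** *Suppose that, with probability $p>0$, the input never contains the word $u$. For every $m\ge2$, there is an indecomposable unifilar presentation with $2m|\mathcal X|^{|u|-1}$ states whose channel has $C_X\ge p(m-1)$.*

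*Proof.* A state is a triple $(i,b,h)$. Here $i\in\mathbb Z_m$, $b$ is a bit, and $h$ records the last $|u|-1$ inputs. Call a step a *read* if its input completes $u$.

- On a read, the machine emits $(i,b)$ and resets that pair to $(0,0)$.
- Otherwise it emits a uniform pair $(r,c)\in\mathbb Z_m\times\{0,1\}$. It replaces $b$ by $c$ if $i=0$, and then adds $r$ to $i$.

The machine is unifilar. After $|u|-1$ steps, $h$ is determined by the input. Two more steps bring $(i,b)$ to $(0,0)$ with probability at least $1/(2m^2)$, from any state and on any input. So $\gamma_L$ decays geometrically.

Fix an input past that does not contain $u$. The past outputs $(r_t,c_t)$ are then IID and uniform. As in Sec. III A, the present index is uniform and independent of them.

For each $j\in\mathbb Z_m$, let $t_j$ be the last $t<0$ for which $j-(r_t+\dots+r_{-1})=0$. These times are almost surely finite and distinct, and they depend only on the $r_t$. So the bits $\beta_j=c_{t_j}$ are independent and fair. If the present index is $j$, the present bit is $\beta_j$. Hence $\mu_0$ is uniform on the $m$ states $(j,\beta_j,h)$.

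Now continue the input with $u$. The first read occurs at a time determined by $h$. Condition on all outputs before that read being $(0,0)$. This event has the same positive probability from each of the $m$ states, and it leaves $(j,\beta_j)$ unchanged for $j\ne0$. The output distribution at the read then displays all of these bits.

So, for this input past, $\epsilon_0$ determines $m-1$ independent fair bits. Such input pasts have probability at least $p$, and therefore $C_X\ge H[\epsilon_0|X_{<0}]\ge p(m-1)$. ∎

Since $H[S_0]\le\log m+O(1)$, minimality fails for large $m$. This completes the proof of Theorem 3(b). Taking $u=1$ and the all-zeros input gives $C_X\ge n/2-1$ with $n$ states and a binary input alphabet.

### D. Shell Game Channel

The states are $1,\dots,n$, with $n\ge3$. For $i<n$, input $a_i$ exchanges states $i$ and $i+1$ and emits $0$. Input *look* leaves the state fixed, emitting $1$ in state $n$ and $0$ elsewhere. This is an aperiodic generator ε-transducer. Every $T^{(a)}$ is a permutation matrix, so we may take $\tau$ to be uniform.

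**Proposition 7 (Sharp Length).** *There is a $\big(\binom n2-1\big)$-rich ergodic input under which this generator has $\epsilon_0\ne\phi_{S_0}$ with positive probability.*

*Proof.* Put a token on each state and let the input move the tokens. A token is *seen* if it is in state $n$ at a *look*.

Seeing $n-1$ tokens requires $n-1$ looks. Any two seen tokens must also change order at some point, and each exchange reorders just one pair. So at least $\binom{n-1}2$ exchanges are required. Since $n-1+\binom{n-1}2=\binom n2$, every shorter word leaves two tokens unseen.

For each word $w$ of length $\binom n2-1$, form a block in three parts:

1. exchanges that move tokens 1 and 2 to two starting positions that $w$ leaves unseen;
2. the word $w$;
3. exchanges that restore the original arrangement.

Concatenate all the blocks, repeat periodically, and choose the phase uniformly. This input is ergodic and $\big(\binom n2-1\big)$-rich.

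Given the input, the run follows each of the $n$ tokens with probability $1/n$. Two of the tokens emit only zeros. So $S_0$ is not a function of the past. The morphs are distinct, so $\phi_{S_0}$ is not a function of the past either. ∎

The length $\binom n2$ in Theorems 3(a) and 4 therefore cannot be lowered.

## VIII. Discussion

### A. Related Work: Minimality

Minimality among prescient partitions goes back to Shalizi and Crutchfield [12] for processes and to Ref. [1] for channels. Our counterexamples do not contradict those theorems, since their states are not functions of the past.

Rosas, Boyd, and Baltieri [4] work with a fixed starting time. They show that the ε-transducer is minimal among *predictive* transducers, whose states reveal nothing about the future beyond what the history reveals. In the stationary setting, Theorems 1 and 3 derive this property from unifilarity, and Proposition 6 shows when it cannot be derived. Cifuentes [5] proves stability under perturbations of the channel within the predictive and linear classes. Theorem 2 instead fixes the channel and allows every presentation. Baltieri et al. [3] restrict the futures on which pasts are compared. We keep all futures and study how the input limits what the past reveals.

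For processes without input, Travers and Crutchfield [11] proved the finite-state equivalence of history and generator machines. Loomis and Crutchfield [13] proved majorization among finite unifilar models. Oracular information was introduced in Ref. [9]. Its vanishing for input-free unifilar models of finite state entropy amounts to the known formula for their entropy rate; see Theorem 7 of Ref. [14]. Nonunifilar generators are known to use less memory than the ε-machine in some cases [15], and Theorem 2 bounds that saving.

### B. Related Work: Synchronization

The mechanism behind Proposition 3 is not new. It is a classical counterpart of the dark subspaces of Maassen and Kümmerer [16], which Ekblad et al. [17] extended to stationary random measurements. The degree in Theorem 5 is modeled on the degree of a finite-to-one code in symbolic dynamics [18]. In the same field, the difference between the Fischer and Krieger covers of a sofic shift resembles the difference between generator and history.

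For deterministic machines, a probe is a homing sequence, and the sharp bound $\binom n2$ is classical [19, 20]. Lemma 1 and the Shell Game Channel adapt that theory. Homing sequences for nondeterministic machines can be exponentially long [21]. Our bound stays quadratic because a probe need only separate or merge each pair along one output word. Stationarity does the rest.

### C. Applications and Limitations

The ε-transducer is used as the classical unifilar baseline when assessing quantum memory savings [2]. Theorems 1 and 3 justify this for the inputs they cover. For other inputs, $C_X$ can overstate the classical cost exponentially, and Corollary 1 supplies the correct worst-case baseline for channels with an indecomposable unifilar presentation.

We have not treated inputs that respond to past outputs. The Shell Game Channel is decomposable, so a shorter word length may suffice for indecomposable generators. Proposition 4 establishes the linear rate for general rivals, and we do not know whether presentations alone attain it.

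## IX. Conclusion

A balance law limits what a hidden state can know beyond the observed past. Under exploring inputs, it makes the ε-transducer uniquely minimal among all unifilar presentations and nearly minimal among nearly unifilar ones. For finite presentations, richness of the input is the exact condition for minimality. History and generator agree once the input contains all words of length $n(n-1)/2$.

When the input is poorer, the observer may have to track a set of possible states. Predicting the machine can then cost nearly $n$ bits, although running it costs only $\log n$.
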